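\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
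\numberwithin{equation}{section}

\title[Finiteness and topology of nonlocal transport distances]{On the finiteness and topology of nonlocal transport distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Erbar's nonlocal transport distance on $\R^d$ for the logarithmic mean and an arbitrary radially non-increasing L\'evy kernel.
Our main result states that a measure with finite second moment lies at finite distance from the uniform distribution on a ball if and only if an explicit potential of the measure is square integrable; for integrable kernels the condition is finiteness of the entropy.
As a consequence we settle, for this mean, the case of weakly singular kernels left open by Slep\v{c}ev and Warren. An integral test decides whether the distance metrises weak convergence on compact sets or atoms cannot move at all.
For the kernel $|z|^{-d}(\log\log(1/|z|))^p$, the first alternative holds exactly when $p>2$.
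\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The heat equation is the gradient flow of the entropy with respect to the Kantorovich metric $W_2$ \cite{JKO98}. To obtain a similar description of jump processes, Erbar \cite{Erb14} introduced a nonlocal version of the Benamou--Brenier formula \cite{BB00}, extending earlier constructions for finite Markov chains \cite{CHLZ12,Maa11,Mie11}. Given a jump kernel $\eta$ and a mean $\theta$, his distance is formally defined by
\begin{align*}
\W(\rho_0,\rho_1)^2=\inf\ \frac12\int_0^1\iint\frac{V_t(x,y)^2}{\theta\big(\rho_t(x),\rho_t(y)\big)\,\eta(x-y)}\dd x\dd y\dd t\;,
\end{align*}
where $V_t(x,y)$ is the flux from $x$ to $y$ along a curve of probability densities from $\rho_0$ to $\rho_1$. The gradient flow interpretation requires $\theta$ to be the logarithmic mean. This framework and its variants have been used for nonlocal diffusion equations and general jump processes \cite{PRST22,War24}, for point processes \cite{EHS26}, and for Hamiltonian flows \cite{CDH26}.

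\medskip

Two basic questions about $\W$ have received only partial answers. The distance can be infinite, and Erbar pointed out that it is not known when exactly this happens \cite[Section 4]{Erb14}. A related problem is to identify the topology that $\W$ induces.

The best results we know of are due to Slep\v{c}ev and Warren \cite[Proposition 1.1 and Theorem 1.2]{SW23}, who consider radially non-increasing kernels. If $\eta$ is integrable and $\theta(1,0)=0$, they show that a Dirac mass is at infinite distance from every compactly supported measure singular to it. If $\eta$ is integrable and $\theta(1,0)>0$, they obtain the topology of total variation on compact sets. If $\eta(z)\geq c|z|^{-d-s}$ near the origin for some $s>0$, they obtain the weak topology on compact sets. The case of non-integrable kernels without such an algebraic blow-up is stated there as open. It includes the kernel $|z|^{-d}\one_{\{|z|<1\}}$, the singular part of the logarithmic Laplacian.

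\medskip

In this paper we treat all radially non-increasing L\'evy kernels, with no regularity or scaling assumptions. Let us describe the results for the logarithmic mean. A non-integrable kernel enters only through the function
\begin{align*}
K(r)=\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\eta(z)\dd z\;.
\end{align*}
Define $r(s)$ by $K(r(s))=s^{-2}$, and associate with a probability measure $\mu$ the \emph{potential}
\begin{align*}
U_\mu(x)=\int_0^1\bigg(1+\log^+\sup_{R\geq r(s)}\frac{\mu(B(x,R))}{|B(x,R)|}\bigg)^{1/2}\dd s\;.
\end{align*}
Our main result, Theorem \ref{thm:finite}, asserts that a measure $\mu$ with finite second moment is at finite distance from the uniform distribution on a ball if and only if $\int U_\mu^2\dd\mu<\infty$. Moreover, mass located where the potential is infinite is \emph{frozen}: it is the same for all measures at finite distance from $\mu$. Convergence with respect to $\W$ is described by a uniform integrability property of the potentials; see Theorem \ref{thm:topology}. For integrable kernels, the condition on the potential is replaced by finiteness of the entropy (Theorem \ref{thm:entropy}).

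Applied to Dirac masses, these results give a dichotomy (Theorem \ref{thm:dichotomy}). If
\begin{align}\label{eq:test}
\int_0^{1/2}\frac{\dd r}{r\sqrt{K(r)\log(1/r)}}<\infty\;,
\end{align}
then $\W$ is finite and metrises weak convergence on compact sets. Otherwise each Dirac mass is at infinite distance from every other measure. Both alternatives occur in the range left open in \cite{SW23}, and the threshold is neither non-integrability nor algebraic blow-up: for $\eta(z)=|z|^{-d}(\log\log(1/|z|))^p$ it lies at $p=2$. Non-integrable kernels that fail \eqref{eq:test} form a new regime, in which atoms are frozen while some singular measures can be transported to a bounded density.

\medskip

The lower bounds rest on subsolutions of a nonlocal Hamilton--Jacobi equation. This dual approach was developed on graphs in \cite{EMW19,GLM19} and used for nonlocal distances in \cite{SW23}. Our key estimate, Theorem \ref{thm:key}, produces such a subsolution from the potential of an arbitrary measure. For the upper bounds we construct a single time-independent flux that spreads $\mu$ over all scales, and we turn it into a curve by the linear interpolation argument of Peyre \cite{Pey18}.

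The proofs cover a class of means that contains the logarithmic mean and all means with $\theta(1,0)>0$. For the geometric and harmonic means we find a different test, which we show to be sharp when $|z|^d\eta(z)$ is monotone near the origin (Theorem \ref{thm:fast}). We do not obtain a test for every admissible mean. Nor do we classify all pairs at finite distance: our criterion describes the component of the uniform distributions. It does so completely if $\eta$ has a finite fourth moment, and within the measures of finite second moment otherwise.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls the definition of $\W$, and Section \ref{sec:potential} introduces the potential. Lower and upper bounds for the distance are proved in Sections \ref{sec:lower} and \ref{sec:upper}. They are combined in Section \ref{sec:main} to give the main results. Section \ref{sec:integrable} deals with integrable kernels, and Section \ref{sec:fast} with the geometric and harmonic means.

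\section{The nonlocal transport distance}\label{sec:prelim}

In this section we fix the setting and state the results from \cite{Erb14} that we need.

Let $\cP$ be the set of Borel probability measures on $\R^d$, and let $\cP_2$ consist of those with finite second moment. We identify absolutely continuous measures with their densities, and write $\ip{\phi,\mu}=\int\phi\dd\mu$. The uniform probability density on the open ball $B_r=B(0,r)$ is denoted by $u_r$.

A \emph{kernel} is a non-increasing function $\eta:(0,\infty)\to[0,\infty)$, not identically zero, with $\int(1\wedge|z|^2)\eta(|z|)\dd z<\infty$. We write $\eta(z)=\eta(|z|)$ and set
\begin{align*}
K_0(r)=\frac1{r^2}\int_{|z|<r}|z|^2\eta(z)\dd z\;,\qquad K(r)=K_0(r)+\int_{|z|\geq r}\eta(z)\dd z\;.
\end{align*}
The function $K$ goes back to Pruitt \cite{Pru81}. It is continuous and strictly decreasing, with $K(0+)=\int\eta$ and $K(\infty)=0$. Both $r^2K_0(r)$ and $r^2K(r)$ are positive and non-decreasing.

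\begin{definition}[Admissible mean]
A continuous function $\theta:[0,\infty)^2\to[0,\infty)$ is an \emph{admissible mean} if it is symmetric, concave, non-decreasing in each variable, homogeneous of degree one, of class $C^1$ on $(0,\infty)^2$, and satisfies $\theta(1,1)=1$.
\end{definition}

We fix a kernel and an admissible mean. The letter $C$ stands for constants that depend only on $d$, $\eta$ and $\theta$, unless a subscript indicates otherwise.

Let $\cE=\{(x,y)\in\R^d\times\R^d:x\neq y\}$ and $\nabla\phi(x,y)=\phi(y)-\phi(x)$. For a finite measure $\mu$ on $\R^d$, consider the measures
\begin{align*}
\mu^1=\eta(x-y)\,\mu(\mathrm{d}x)\dd y\;,\qquad\mu^2=\eta(x-y)\dd x\,\mu(\mathrm{d}y)\;,\qquad\hat\mu=\theta(\mu^1,\mu^2)
\end{align*}
on $\cE$, where $\theta$ is applied to the densities with respect to any dominating measure. The measure $\hat\mu$ is symmetric. For $a,b,L\geq0$, monotonicity and homogeneity give $\theta(a,b)\leq\theta(1,e^{-L})\max\{a,e^Lb\}$. Hence, for every Borel function $L:\cE\to[0,\infty)$,
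\begin{align}\label{eq:split}
\hat\mu\leq\theta(1,e^{-L})\big(\mu^1+e^L\mu^2\big)\;.
\end{align}
In particular, $\hat\mu\leq\mu^1+\mu^2$. For a function $\Phi$ and a signed Radon measure $V$ on $\cE$ we put
\begin{align*}
\|\Phi\|_\mu^2=\frac12\int\Phi^2\dd\hat\mu\;,\qquad\A(\mu,V)=\frac12\int\Big(\frac{\mathrm{d}V}{\mathrm{d}\hat\mu}\Big)^2\dd\hat\mu\;,
\end{align*}
with $\A(\mu,V)=\infty$ unless $V\ll\hat\mu$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:CS}
\frac12\int|\Phi|\dd|V|\leq\|\Phi\|_\mu\sqrt{\A(\mu,V)}\qquad\text{whenever }\A(\mu,V)<\infty\;.
\end{align}
In particular, finite action implies $\int(1\wedge|x-y|)\dd|V|<\infty$.

\begin{definition}[Nonlocal transport distance]
Let $\CE(\mu_0,\mu_1)$ be the set of pairs consisting of a weakly continuous curve $(\mu_t)_{t\in[0,1]}$ in $\cP$ from $\mu_0$ to $\mu_1$ and a Borel family $(V_t)$ of signed Radon measures on $\cE$, such that $\int_0^1\int(1\wedge|x-y|)\dd|V_t|\dd t<\infty$ and
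\begin{align}\label{eq:CE}
\ip{\phi,\mu_t}-\ip{\phi,\mu_0}=\frac12\int_0^t\int\nabla\phi\dd V_s\dd s\qquad\text{for all }\phi\in C_c^\infty(\R^d),\ t\in[0,1]\;.
\end{align}
The \emph{nonlocal transport distance} is given by
\begin{align*}
\W(\mu_0,\mu_1)^2=\inf\bigg\{\int_0^1\A(\mu_t,V_t)\dd t:(\mu,V)\in\CE(\mu_0,\mu_1)\bigg\}\;.
\end{align*}
\end{definition}

By dominated convergence, \eqref{eq:CE} extends to bounded Lipschitz functions $\phi$.

It is proved in \cite[Section 4]{Erb14} that $\W$ is a metric on $\cP$ with values in $[0,\infty]$, that it is jointly lower semicontinuous under weak convergence, and that $\W$-convergence implies weak convergence. As observed in \cite[Section 2]{SW23}, the assumption $\theta(1,0)=0$ made in \cite{Erb14} is not needed for this. Since $\A$ is convex and \eqref{eq:CE} is linear, $\W^2$ is jointly convex. Clearly $\W$ is translation invariant.

\section{The potential of a measure}\label{sec:potential}

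We now introduce the quantity that governs finiteness of $\W$. It depends on the mean through the function $G$ in the following assumption.

\begin{assumption}\label{ass:G}
There is a concave, non-decreasing, $1$-Lipschitz function $G:[0,\infty)\to[1,\infty)$ with $G(0)=1$, such that $C^{-1}\leq G(L)\,\theta(1,e^{-L})\leq C$ for all $L\geq0$.
\end{assumption}

For the logarithmic mean $\theta(a,b)=(a-b)/(\log a-\log b)$ we take $G(L)=1+L$. If $\theta(1,0)>0$, as for the arithmetic mean, we take $G=1$. In general, $G$ is unbounded exactly when $\theta(1,0)=0$. For $a,b\geq0$ and $c\geq1$ we have
\begin{align}\label{eq:G}
G(a+b)\leq G(a)+b\;,\qquad G(a+b)\leq G(a)+G(b)\;,\qquad G(ca)\leq c\,G(a)\;.
\end{align}
Moreover, Assumption \ref{ass:G} implies
\begin{align}\label{eq:theta-lower}
\theta(a,b)\geq\frac{a}{C\,G(L)}\qquad\text{whenever }L\geq0\text{ and }b\geq ae^{-L}\;.
\end{align}

For a finite measure $\mu$ and $r\geq0$ we define
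\begin{align*}
M_r\mu(x)=\sup_{R\geq r,\ R>0}\frac{\mu(B(x,R))}{|B_R|}\;,\qquad h_\mu(x,r)=\log^+M_r\mu(x)\;.
\end{align*}
Both quantities are non-increasing in $r$, and $M_0\mu$ is the Hardy--Littlewood maximal function.

\begin{definition}[Potential]\label{def:U}
Let Assumption \ref{ass:G} hold and let $\int\eta=\infty$. For $s>0$ let $r(s)$ be the solution of $K(r(s))=s^{-2}$. For $\mu\in\cP$ and $\tau\in(0,1]$ we set
\begin{align*}
U^\tau_\mu(x)=\int_0^\tau\sqrt{G\big(h_\mu(x,r(s))\big)}\dd s\;,
\end{align*}
and we call $U_\mu=U^1_\mu$ the \emph{potential} of $\mu$.
\end{definition}

In form, $U_\mu$ resembles the Wolff potentials of nonlinear potential theory \cite{HW83} and the majorising measure integrals for Gaussian processes \cite{Tal87}. As the integrand is monotone in $s$, we have for all integers $N\geq0$,
\begin{align}\label{eq:dyadic}
U_\mu^{2^{-N}}(x)\leq\sum_{n\geq N}2^{-n}\sqrt{G\big(h_\mu(x,r(2^{-n}))\big)}\leq2\,U_\mu^{2^{-N}}(x)\;.
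\end{align}

Here is a heuristic reading of this sum. The jump process leaves a ball of radius $r(2^{-n})$ at rate $4^n$. When mass of density $e^h$ moves to a region of density one, its mobility is reduced by the factor $1/G(h)$. So spreading from the scale $r(2^{-n})$ to the next larger scale should contribute a length $2^{-n}\sqrt{G(h)}$, and $U_\mu(x)$ is the total length travelled by the mass at $x$.

\begin{example}[A singular measure with bounded potential]\label{ex:singular}
Choose integers $0<k_1<k_2<\dots$ with $2^{-k_n}\leq r(2^{-n})$. Take a uniform random point in $[0,1]^d$, and replace the binary digits of its first coordinate at the positions $k_1,k_2,\dots$ by zero. The resulting law $\mu$ is singular. A dyadic cube of side $2^{-k}$ with $k\leq k_n$ has mass at most $2^n2^{-kd}$. Therefore $M_{r(2^{-n})}\mu\leq C2^n$, and $U_\mu$ is bounded by \eqref{eq:dyadic}.
\end{example}

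We collect the properties of $h_\mu$ that will be used. The proof of (iii) is the argument of Coifman and Rochberg \cite{CR80} showing that $\sqrt{M_0\sigma}$ is an $A_1$ weight.

\begin{lemma}\label{lem:max}
Let $\eta$ be any kernel, let $\sigma\in\cP$, and write $h=h_\sigma$. For all $x,y\in\R^d$ and $r>0$:
\begin{enumerate}
\item[(i)] $|h(x,r)-h(y,r)|\leq d\,|x-y|/r$;
\item[(ii)] $\int h(\cdot,0)\dd\nu\leq C\|\nu\|_\infty$ for every bounded density $\nu$;
\item[(iii)] $\displaystyle\int_{|x-y|>r}\exp\Big(\frac{h(x,0)-h(x,|x-y|)}2\Big)\eta(x-y)\dd x\leq CK(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $B(x,R)\subseteq B(y,R+|x-y|)$ gives $M_r\sigma(x)\leq(1+|x-y|/r)^dM_r\sigma(y)$, and (i) follows. Part (ii) follows by integrating the weak type inequality $|\{M_0\sigma>e^t\}|\leq Ce^{-t}$ over $t>0$.

For (iii), fix $R>0$. Let $S=\{x:R<|x-y|\leq2R\}$, and let $\sigma'$ be the restriction of $\sigma$ to $B(y,4R)$. For $x\in S$ we have $e^{h(x,0)}\leq\max\{e^{h(x,2R)},M_0\sigma'(x)\}$. Also $h(x,|x-y|)\geq h(x,2R)\geq h(y,2R)-d$ by (i). Thus the exponential in (iii) is at most
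\begin{align*}
1+Ce^{-h(y,2R)/2}\sqrt{M_0\sigma'(x)}\;.
\end{align*}
The weak type inequality yields
\begin{align*}
\int_S\sqrt{M_0\sigma'}\dd x\leq C\sqrt{|S|\,\sigma(B(y,4R))}\leq CR^de^{h(y,2R)/2}\;.
\end{align*}
So the contribution of $S$ is at most $CR^d\eta(R)\leq C\int_{R/2<|z|\leq R}\eta$. Summing over $R=2^ir$, $i\geq0$, we get the bound $CK(r/2)\leq4CK(r)$.
\end{proof}

\section{Lower bounds from Hamilton--Jacobi subsolutions}\label{sec:lower}

A Hamilton--Jacobi subsolution, in the sense of \cite{EMW19,GLM19,SW23}, is a time-dependent function $\phi_t$ satisfying
\begin{align}\label{eq:HJ}
\ip{\dot\phi_t,\nu}+\frac12\|\nabla\phi_t\|_\nu^2\leq0\qquad\text{for all }\nu\in\cP\;.
\end{align}
We need only the elementary half of the duality established in these papers, namely that subsolutions bound the distance from below. The first two lemmas of this section hold for every kernel and every admissible mean.

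\begin{lemma}\label{lem:HJ}
Let $F>0$ be bounded and Lipschitz. Suppose that, for some $c>0$, we have $\|\nabla(F^2)\|_\nu^2\leq2c\,\ip{F^2,\nu}$ for all $\nu\in\cP$. Then
\begin{align*}
\|F\|_{L^2(\mu_1)}\leq\|F\|_{L^2(\mu_0)}+\sqrt{c/2}\;\W(\mu_0,\mu_1)\qquad\text{for all }\mu_0,\mu_1\in\cP\;.
\end{align*}
\end{lemma}

\begin{proof}
For $a>0$, the function $\phi_t=F^2/(c(t+a))$ satisfies \eqref{eq:HJ}. Along any $(\mu,V)\in\CE(\mu_0,\mu_1)$, we infer from \eqref{eq:CS} and \eqref{eq:CE} that $\frac{\mathrm{d}}{\mathrm{d}t}\ip{\phi_t,\mu_t}\leq\frac12\A(\mu_t,V_t)$ for a.e.\ $t$. With $X_i=\|F\|_{L^2(\mu_i)}$ it follows that
\begin{align*}
\frac{X_1^2}{1+a}-\frac{X_0^2}a\leq\frac c2\,\W(\mu_0,\mu_1)^2\;.
\end{align*}
If $X_1>X_0$, the choice $a=X_0/(X_1-X_0)$ turns the left-hand side into $(X_1-X_0)^2$.
\end{proof}

\begin{definition}[Frozen set]
A Borel set $Z\subseteq\R^d$ is \emph{frozen} if $\mu_0|_Z=\mu_1|_Z$ for all $\mu_0,\mu_1\in\cP$ with $\W(\mu_0,\mu_1)<\infty$.
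\end{definition}

\begin{lemma}\label{lem:frozen}
Assume that $\theta(1,0)=0$. Let $(F_k)$ be a non-decreasing sequence of non-negative bounded Lipschitz functions with $c=\sup_k\sup_{\nu\in\cP}\|\nabla F_k\|_\nu<\infty$. If $Z=\{\sup_kF_k=\infty\}$ is a Lebesgue null set, then $Z$ is frozen.
\end{lemma}

\begin{proof}
Let $(\mu,V)\in\CE(\mu_0,\mu_1)$ have finite action. Take $\phi\in C_c^\infty(\R^d)$ and $R>0$, and put $\chi=1\wedge(F_k/R)$. Since $\nabla(\phi\chi)(x,y)=\phi(y)\nabla\chi(x,y)+\chi(x)\nabla\phi(x,y)$, we obtain
\begin{align*}
|\ip{\phi\chi,\mu_1-\mu_0}|\leq\frac{c\|\phi\|_\infty}R\int_0^1\sqrt{\A(\mu_t,V_t)}\dd t+\frac12\int_0^1\int\chi(x)|\nabla\phi|\dd|V_t|\dd t\;.
\end{align*}
Let first $k\to\infty$ and then $R\to\infty$, so that $\chi\to\one_Z$ pointwise. Since $Z$ is a null set, $\mu_t^2(Z\times\R^d)=0$. As $\theta(1,0)=0$, the measure $\hat\mu_t$ vanishes on $Z\times\R^d$, and hence so does $|V_t|$ for a.e.\ $t$. Dominated convergence now gives $\ip{\phi\one_Z,\mu_1-\mu_0}=0$.
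\end{proof}

The next result shows that both lemmas apply to a modification of the sum in \eqref{eq:dyadic}. The extra term $2^n$ under the square root changes the sum by a bounded amount, and it makes the error terms from different scales summable.

\begin{theorem}[Subsolutions from potentials]\label{thm:key}
Let $\eta$ be any kernel, and let Assumption \ref{ass:G} hold. Let $r_0\geq r_1\geq\dots$ be positive numbers with $K(r_n)\leq4^n$. For $\sigma\in\cP$ and integers $0\leq N\leq N'$, set
\begin{align*}
F(x)=\sum_{n=N}^{N'}2^{-n}\sqrt{2^n+G\big(h_\sigma(x,r_n)\big)}\;.
\end{align*}
Then $F$ is bounded and Lipschitz, and for all $\nu\in\cP$ we have
\begin{align*}
\|\nabla F\|_\nu^2\leq C\qquad\text{and}\qquad\|\nabla(F^2)\|_\nu^2\leq C\ip{F^2,\nu}\;.
\end{align*}
The constant does not depend on $\sigma$, $N$, $N'$ or the sequence $(r_n)$.
\end{theorem}

\begin{proof}
Write $h=h_\sigma$. The first assertion follows from $M_r\sigma\leq|B_r|^{-1}$ and Lemma \ref{lem:max}(i). The functions $\Phi_n(t)=\sqrt{2^n+G(t)}$ satisfy
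\begin{align}\label{eq:Phi}
0\leq\Phi_n(b)-\Phi_n(a)\leq\min\Big\{2^{-n/2}(b-a),\ \sqrt{G(b)}-\sqrt{G(a)}\Big\}\quad\text{for }0\leq a\leq b\;.
\end{align}
For $(x,y)\in\cE$ we write $s=|x-y|$ and define
\begin{align*}
E(x,y)&=d\sum_{n=N}^{N'}2^{-3n/2}\Big(1\wedge\frac s{r_n}\Big)\;,\\
D(x,y)&=\sum_{N\leq n\leq N',\ r_n<s}2^{-n}\Big(\Phi_n\big(h(x,r_n)\big)-\Phi_n\big(h(x,s)\big)\Big)\;,\\
L(x,y)&=\tfrac14\big(h(x,r_{N'})-h(x,s)\big)_+\;.
\end{align*}
By Lemma \ref{lem:max}(i), we have $h(y,r_n)\geq h(x,r_n)-d\,s/r_n$. If $r_n<s$, we use instead that $h(y,r_n)\geq h(y,s)\geq h(x,s)-d$. Together with \eqref{eq:Phi} this gives
\begin{align}\label{eq:increment}
F(x)-F(y)\leq E(x,y)+D(x,y)\;.
\end{align}
We claim that
\begin{align}
\sup_x\int E^2\,\eta(x-y)\dd y=\sup_y\int E^2\,\eta(x-y)\dd x&\leq C\;,\label{eq:a}\\
\sup_x\int\frac{D^2}{G(L)}\,\eta(x-y)\dd y&\leq C\;,\label{eq:b}\\
\sup_y\int D^2(1+L)^2e^L\,\eta(x-y)\dd x&\leq C\;.\label{eq:c}
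\end{align}

By Minkowski's inequality, the square root of the integral in \eqref{eq:a} is at most $d\sum_n2^{-3n/2}\sqrt{K(r_n)}\leq d\sum_n2^{-n/2}$. This proves \eqref{eq:a}.

For the other two estimates, put $r_{-1}=\infty$ and consider the shells $S_j=\{z:r_j<|z|\leq r_{j-1}\}$ for $0\leq j\leq N'$. We have $\int_{S_j}\eta\leq4^j$, and $D(x,y)=0$ unless $x-y$ lies in one of these shells.

To prove \eqref{eq:b}, fix $x$, and set $g_n=\sqrt{G(h(x,r_n))}$ and $g_{-1}=1$. This sequence is non-decreasing. If $x-y\in S_j$, then $g=\sqrt{G(h(x,s))}$ lies in $[g_{j-1},g_j]$, and \eqref{eq:Phi} yields $D\leq\sum_{n=j}^{N'}2^{-n}(g_n-g)$. We estimate this sum in two ways. By \eqref{eq:G},
\begin{align*}
D\leq2^{1-j}(g_{N'}-g)\leq2^{1-j}\,\frac{g_{N'}^2-g^2}{g_{N'}}\leq2^{1-j}\,\frac{G(4L)}{g_{N'}}\leq2^{3-j}\,\frac{G(L)}{g_{N'}}\;.
\end{align*}
On the other hand,
\begin{align*}
D\leq\sum_{n=j}^{N'}2^{-n}(g_n-g_{j-1})\leq\sum_{i=j}^{N'}2^{1-i}(g_i-g_{i-1})\;.
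\end{align*}
Multiplying the two bounds and summing over the shells, we find
\begin{align*}
\int\frac{D^2}{G(L)}\,\eta(x-y)\dd y\leq\frac{16}{g_{N'}}\sum_{i=0}^{N'}(g_i-g_{i-1})\sum_{j=0}^i2^{j-i}\leq32\;.
\end{align*}

To prove \eqref{eq:c}, we use the first bound in \eqref{eq:Phi}. It gives
\begin{align}\label{eq:D-L}
D\leq C\,2^{-\frac32\max\{j,N\}}L\qquad\text{if }x-y\in S_j\;.
\end{align}
We have $L^2(1+L)^2e^L\leq Ce^{2L}$ and $2L\leq\frac12(h(x,0)-h(x,s))$. By Lemma \ref{lem:max}(iii), the integral in \eqref{eq:c} is therefore at most $C\sum_j8^{-j}K(r_j)\leq C$. The claim is proved.

We now estimate the norms. By symmetry of $\hat\nu$, it suffices to integrate over the set $\{F(x)>F(y)\}$. By \eqref{eq:split}, Assumption \ref{ass:G} and $G\geq1$, we have the two bounds
\begin{align}\label{eq:two}
\hat\nu\leq\nu^1+\nu^2\qquad\text{and}\qquad\hat\nu\leq\frac C{G(L)}\,\nu^1+Ce^L\nu^2\;.
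\end{align}
The first one and \eqref{eq:a} give $\int E^2\dd\hat\nu\leq C$. The second one, \eqref{eq:b} and \eqref{eq:c} give $\int D^2\dd\hat\nu\leq C$. In view of \eqref{eq:increment}, this shows that $\|\nabla F\|_\nu^2\leq C$.

Finally, $F\geq2^{-N}$, so that $E\leq CF(y)$ and, by \eqref{eq:D-L}, $D\leq CLF(y)$. Consequently $F(x)\leq C(1+L)F(y)$. Suppose that $F(x)>F(y)$. Where $D\leq E$, we have $F(x)\leq CF(y)$, and thus
\begin{align*}
\big(F(x)^2-F(y)^2\big)^2\,\hat\nu\leq CE^2F(y)^2\,\hat\nu\leq CE^2\big(F(x)^2\nu^1+F(y)^2\nu^2\big)\;.
\end{align*}
Where $D>E$, we have $F(x)^2-F(y)^2\leq4DF(x)$, and the second bound in \eqref{eq:two} yields
\begin{align*}
\big(F(x)^2-F(y)^2\big)^2\,\hat\nu\leq C\frac{D^2}{G(L)}F(x)^2\,\nu^1+CD^2(1+L)^2e^LF(y)^2\,\nu^2\;.
\end{align*}
By \eqref{eq:a}--\eqref{eq:c}, each of the measures on the right has mass at most $C\ip{F^2,\nu}$.
\end{proof}

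\begin{corollary}\label{cor:lower}
Let Assumption \ref{ass:G} hold and let $\int\eta=\infty$. For every $\mu\in\cP$, every bounded probability density $\nu$, and every $N\geq0$,
\begin{align*}
\big\|U_\mu^{2^{-N}}\big\|_{L^2(\mu)}\leq C\,\W(\mu,\nu)+C\,2^{-N/2}\big(1+\|\nu\|_\infty\big)^{1/2}\;.
\end{align*}
Moreover, the set $\{U_\sigma=\infty\}$ is frozen for every $\sigma\in\cP$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:key} with $r_n=r(2^{-n})$ and $\sigma=\mu$. Since $G(t)\leq1+t$, Lemma \ref{lem:max}(ii) gives
\begin{align*}
\|F\|_{L^2(\nu)}\leq\sum_{n\geq N}2^{-n}\big(2^n+1+C\|\nu\|_\infty\big)^{1/2}\;.
\end{align*}
The estimate follows from Lemma \ref{lem:HJ} and \eqref{eq:dyadic} by letting $N'\to\infty$.

If $G$ is bounded, the set $\{U_\sigma=\infty\}$ is empty. Otherwise $\theta(1,0)=0$. The functions $F$ with $N=0$ increase, as $N'\to\infty$, to a limit that is infinite exactly on $\{U_\sigma=\infty\}$. This set lies in the null set $\{M_0\sigma=\infty\}$, so Lemma \ref{lem:frozen} applies.
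\end{proof}

\section{Upper bounds from static fluxes}\label{sec:upper}

In this section we prove a converse to Corollary \ref{cor:lower}. We begin with three lemmas that hold for every kernel and every admissible mean.

\begin{definition}[Flux]
A function $V:\cE\to\R$ with $\iint(1\wedge|x-y|)|V|\dd x\dd y<\infty$ is a \emph{flux from $\mu$ to $\nu$} if $\frac12\iint\nabla\phi\,V\dd x\dd y=\ip{\phi,\nu-\mu}$ for all $\phi\in C_c^\infty(\R^d)$.
\end{definition}

For a density $\rho$ and a function $V$, the action takes the form
\begin{align*}
\A(\rho,V)=\frac12\iint\frac{V(x,y)^2}{\theta(\rho(x),\rho(y))\,\eta(x-y)}\dd x\dd y\;,
\end{align*}
with $0/0=0$. It is non-increasing in $\rho$ and non-decreasing in $|V|$, and $\A(\beta\rho,V)=\beta^{-1}\A(\rho,V)$. For a finite measure $\sigma$, put $\sigma*V(y,y')=\int V(y-x,y'-x)\,\sigma(\mathrm{d}x)$. The integrand of $\A$ is convex, lower semicontinuous and $1$-homogeneous in $(\rho,V)$. Therefore
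\begin{align}\label{eq:subadd}
\A\Big(\sum_n\rho_n,\sum_n|V_n|\Big)\leq\sum_n\A(\rho_n,V_n)\;,\qquad\A(\sigma*\rho,\sigma*V)\leq\A(\rho,V)\quad\text{for }\sigma\in\cP\;.
\end{align}

The first lemma is the nonlocal form of Peyre's comparison between $W_2$ and a weighted $\dot H^{-1}$ norm \cite{Pey18}.

\begin{lemma}\label{lem:static}
Let $\mu\in\cP$ and let $\rho$ be a probability density. If $V$ is a flux from $\mu$ to $\rho$, or from $\rho$ to $\mu$, then $\W(\mu,\rho)^2\leq4\A(\rho,V)$.
\end{lemma}

\begin{proof}
After a change of sign we are in the first case. The pair $\mu_t=(1-t^2)\mu+t^2\rho$, $V_t=2tV$ belongs to $\CE(\mu,\rho)$, and $\A(\mu_t,V_t)\leq\A(t^2\rho,2tV)=4\A(\rho,V)$.
\end{proof}

The next lemma is dual to a nonlocal Poincar\'e inequality of the type studied in \cite{BBM01,Pon04}. We include the short proof.

\begin{lemma}\label{lem:poincare}
Let $f,g\in L^2$ be probability densities vanishing outside $B_r$. There is a flux $V$ from $f$ to $g$ with $\A(u_r,V)\leq Cr^d\|f-g\|_2^2/K_0(r)$.
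\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R^d)$ let $\omega(z)=\int_{B_r\cap(B_r-z)}(\phi(x+z)-\phi(x))^2\dd x$. Since $B_r$ is convex, $\omega(2z)\leq4\omega(z)$. Given $s\leq r$, choose $k$ with $2r\leq2^ks<4r$. Then
\begin{align*}
\int\omega=2^{kd}\int_{B_s}\omega(2^kz)\dd z\leq(4r/s)^{d+2}\int_{B_s}\omega\;,
\end{align*}
and so $\int_{B_s}|z|^2\dd z\int\omega\leq Cr^{d+2}\int_{B_s}\omega$. The function $\eta\one_{B_r}$ is a.e.\ a positive superposition of the functions $\one_{B_s}$ with $s\leq r$. Hence $K_0(r)\int\omega\leq Cr^d\int\omega\eta$. If $\bar\phi$ denotes the mean of $\phi$ over $B_r$, this says that
\begin{align*}
K_0(r)\int_{B_r}(\phi-\bar\phi)^2\dd x\leq C\iint_{B_r\times B_r}(\nabla\phi)^2\,\eta(x-y)\dd x\dd y\;.
\end{align*}
Thus $\nabla\phi\mapsto\ip{\phi,g-f}$ is a well-defined functional on a subspace of $L^2(B_r\times B_r,\eta(x-y)\dd x\dd y)$, with squared norm at most $C\|f-g\|_2^2/K_0(r)$. Represent it by a function $\Psi$ of the same norm, and set $V=2\Psi\,\eta(x-y)$ on $B_r\times B_r$ and $V=0$ elsewhere.
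\end{proof}

\begin{lemma}\label{lem:smooth}
Let $w$ be a bounded probability density with compact support. Then $\W(w,u_1)<\infty$, and for every $\eps>0$,
\begin{align*}
\W(\mu*w,\nu*w)^2\leq\eps+C_{w,\eps}\,W_2(\mu,\nu)^2\qquad\text{for all }\mu,\nu\in\cP_2\;.
\end{align*}
\end{lemma}

\begin{proof}
Let $f,g\in L^2$ be probability densities vanishing outside $B_R$, and let $\beta\in(0,1]$. We connect both to $(1-\beta)f+\beta u_R\geq\beta u_R$ using Lemmas \ref{lem:static} and \ref{lem:poincare}, and obtain
\begin{align*}
\W(f,g)^2\leq C_R\big(\beta\|f-u_R\|_2^2+\beta^{-1}\|f-g\|_2^2\big)\;.
\end{align*}
It follows that $\W(w,u_1)<\infty$, and that $c(z)=\W(w,w(\cdot-z))$ tends to $0$ as $z\to0$. The function $c$ is subadditive by translation invariance, so $c(z)^2\leq\eps+C_{w,\eps}|z|^2$. For finitely supported $\mu$ and $\nu$, the assertion now follows from the convexity of $\W^2$, applied to an optimal coupling. The general case follows by approximation in $W_2$ and lower semicontinuity.
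\end{proof}

For the rest of this section, let Assumption \ref{ass:G} hold and let $\int\eta=\infty$. Put $r_n=r(2^{-n})$, so that $K(r_n)=4^n$. Since $r^2K(r)$ is non-decreasing, $r_{n+1}\leq r_n/2$. We call an index $n\geq1$ \emph{long} if $r_{n+1}<r_n/4$, and \emph{short} otherwise. We will pass from the scale $r_{n+1}$ to the scale $r_n$ by a single jump if $n$ is long, and by many small jumps if $n$ is short.

\begin{lemma}[A chain of mollifiers]\label{lem:chain}
There are bounded, even probability densities $w_n$ supported in $\overline{B_{2r_{n-1}}}$, and fluxes $V_n$ from $w_{n+1}$ to $w_n$, for $n\geq1$, with the following properties.
\begin{enumerate}
\item[(i)] If $n$ is long, there is a probability density $\kappa_n\leq2\cdot4^{-n}\eta$ such that $w_n=w_{n+1}*\kappa_n$ and $V_n(y,y')=2w_{n+1}(y)\kappa_n(y'-y)$.
\item[(ii)] If $n$ is short, then $\A(w_n,V_n)\leq C4^{-n}$.
\item[(iii)] For all $\mu\in\cP$ we have $\mu*w_n*w_n\leq8^dM_{r_n}\mu$ at every point.
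\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ is long, the jumps shorter than $r_n/4$ contribute $\frac1{16}K_0(r_n/4)\leq\frac1{16}K(r_{n+1})=4^{n-1}$ to $K(r_n)$. Those of length at least $r_{n-1}$ contribute at most $K(r_{n-1})=4^{n-1}$. Hence
\begin{align*}
\int_{r_n/4\leq|z|<r_{n-1}}\eta(z)\dd z\geq\tfrac12\,4^n\;.
\end{align*}
Let $\kappa_n$ be the probability density proportional to $\eta(|z|\vee\frac{r_n}4)\one_{\{|z|<r_{n-1}\}}$. Then $\kappa_n\leq2\cdot4^{-n}\eta$. If $n$ is short, let $\kappa_n=u_{r_n}$. In both cases $\kappa_n$ is a mixture of the densities $u_R$ with $r_n/4\leq R\leq r_{n-1}$.

Let $Z_m$ be independent random vectors with densities $\kappa_m$. Let $v_n$ be the law of the sum of $Z_{m+1}$ over all long $m\geq n$. This sum has norm at most $2r_n$. Set $w_n=\kappa_n*v_n$.

If $n$ is long, then $v_n=\kappa_{n+1}*v_{n+1}=w_{n+1}$. So $w_n=w_{n+1}*\kappa_n$, and the function $V_n$ in (i) is a flux from $w_{n+1}$ to $w_n$.

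If $n$ is short, then $v_n=v_{n+1}$. Moreover, $4^{n+1}=K(r_{n+1})\leq16K_0(r_n)+4^n$, so that $K_0(r_n)\geq\frac3{16}4^n$. The density $\kappa_{n+1}$ vanishes outside $B_{r_n}$ and is bounded by $|B_{r_n/16}|^{-1}$. Lemma \ref{lem:poincare} provides a flux $\widetilde V_n$ from $\kappa_{n+1}$ to $\kappa_n$ with $\A(\kappa_n,\widetilde V_n)\leq C4^{-n}$. By \eqref{eq:subadd}, $V_n=v_n*\widetilde V_n$ satisfies (ii).

For (iii), consider the mixtures of the measures $u_S$, $S\geq0$, where $u_0=\delta_0$. This class is closed under convolution, because $u_R*u_S$ is radially non-increasing. It is also closed under weak limits with uniformly bounded supports, by compactness of the mixing measures. Hence it contains $w_n*v_n$, and $w_n*w_n=\kappa_n*(w_n*v_n)$ is a mixture of the functions $u_R*u_S$ with $R\geq r_n/4$ and $S>0$. Since $u_R*u_S\leq2^du_{R+S}$ everywhere, we get $\mu*w_n*w_n\leq2^dM_{r_n/4}\mu\leq8^dM_{r_n}\mu$.
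\end{proof}

\begin{proposition}\label{prop:upper}
For every $\mu\in\cP_2$ and $N\geq1$,
\begin{align*}
\W(\mu,\mu*w_N)\leq C\big\|U_\mu^{2^{-N}}\big\|_{L^2(\mu)}+C\,2^{-N/2}\Big(1+\int|x|\dd\mu\Big)^{1/2}\;.
\end{align*}
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. We will construct a density $\rho$ and fluxes from $\mu$ to $\rho$ and from $\rho$ to $\mu*w_N$. The mass of $\rho$ that originates at $x$ is distributed over the scales in proportion to their contributions to the potential at $x$.

\emph{The weights.} For $n\geq N$ let $f_n=\mu*w_n$, and set
\begin{align*}
\xi_n(x)&=\int\log^+\!\Big(\frac1{f_n(y)}\Big)\,w_n(y-x)\dd y\;,\\
H_n(x)&=G\big(h_\mu(x,r_{n+1})\big)+n+\xi_n(x)\;,\qquad\Sigma(x)=\sum_{n\geq N}2^{-n}\sqrt{H_n(x)}\;.
\end{align*}
The elementary inequality
\begin{align}\label{eq:entropy}
t\log^+(1/t)\leq t|y|+e^{-|y|}\qquad(t\geq0)
\end{align}
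gives $\int\xi_n\dd\mu=\int f_n\log^+(1/f_n)\leq C+\int|x|\dd\mu$. By Minkowski's inequality and \eqref{eq:dyadic},
\begin{align}\label{eq:Sigma}
\|\Sigma\|_{L^2(\mu)}\leq4\big\|U_\mu^{2^{-N}}\big\|_{L^2(\mu)}+C\,2^{-N/2}\Big(1+\int|x|\dd\mu\Big)^{1/2}\;.
\end{align}
In particular, $\Sigma$ is finite $\mu$-a.e. The weights $p_n(x)=2^{-n}\sqrt{H_n(x)}/\Sigma(x)$ and $\beta_n=2^{N-n-1}$ both sum to $1$ over $n\geq N$. We define
\begin{align*}
\rho_n=(p_n\mu)*w_{n+1}+\beta_nf_n\;,\qquad\rho=\frac12\sum_{n\geq N}\rho_n\;,\qquad\overline V=\sum_{n\geq N}\mu*|V_n|\;.
\end{align*}
Then $\rho$ is a probability density.

\emph{The action.} We claim that
\begin{align}\label{eq:action}
\A(\rho,\overline V)\leq C4^{-N}+C\int\Sigma^2\dd\mu\;.
\end{align}
By \eqref{eq:subadd}, the left-hand side is at most $2\sum_n\A(\rho_n,\mu*|V_n|)$. If $n$ is short, we use $\rho_n\geq\beta_n\,\mu*w_n$, \eqref{eq:subadd} and Lemma \ref{lem:chain}(ii) to bound the $n$-th term by $C4^{-n}/\beta_n$. These terms sum to at most $C4^{-N}$.

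Let $n$ be long. Then $\mu*V_n(y,y')=2f_{n+1}(y)\kappa_n(y'-y)$, and $f_n(y')>0$ at almost every point where this is nonzero. Put $a=(p_n\mu)*w_{n+1}\leq f_{n+1}$ and
\begin{align*}
L(y,y')=\log\big(1+f_{n+1}(y)\big)+n+\log^+\big(1/f_n(y')\big)\;.
\end{align*}
Since $\beta_n\geq e^{-n}$, we have $\beta_nf_n(y')\geq a(y)e^{-L}$. Thus \eqref{eq:theta-lower} yields
\begin{align*}
\theta\big(\rho_n(y),\rho_n(y')\big)\geq\frac{a(y)}{C\,G(L)}\;.
\end{align*}
By the Cauchy--Schwarz inequality, $f_{n+1}^2\leq a\cdot\big((p_n^{-1}\mu)*w_{n+1}\big)$. Using also $\kappa_n\leq2\cdot4^{-n}\eta$, we arrive at
\begin{align*}
\A(\rho_n,\mu*V_n)\leq C4^{-n}\int\frac1{p_n(x)}\iint G(L)\,w_{n+1}(y-x)\,\kappa_n(y'-y)\dd y\dd y'\,\mu(\mathrm{d}x)\;.
\end{align*}
We apply the first inequality in \eqref{eq:G}, and then Jensen's inequality for the concave function $t\mapsto G(\log(1+t))$. The inner double integral is then at most
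\begin{align*}
G\Big(\log\big(1+\mu*w_{n+1}*w_{n+1}(x)\big)\Big)+n+\xi_n(x)\leq CH_n(x)\;,
\end{align*}
where we used Lemma \ref{lem:chain}(iii). Since $4^{-n}H_n/p_n=p_n\Sigma^2$, the long terms sum to at most $C\int\Sigma^2\dd\mu$. This proves \eqref{eq:action}.

\emph{The fluxes.} Put $p_{N-1}=0$ and $q_n=\frac12(p_{n-1}+\beta_n)$, so that $\rho=\sum_{n\geq N}(q_n\mu)*w_n$. The partial sums $c_n=q_N+\dots+q_n$ increase to $1$, $\mu$-a.e. Set
\begin{align*}
V=\sum_{n\geq N}(c_n\mu)*V_n\;,\qquad V'=\sum_{n\geq N}\big((1-c_n)\mu\big)*V_n\;.
\end{align*}
Both series are dominated by $\overline V$, and $(1\wedge|y-y'|)\overline V$ is integrable by \eqref{eq:action}. We may therefore test them term by term. Summation by parts gives
\begin{align*}
\sum_{n=N}^k(c_n\mu)*(w_n-w_{n+1})=\sum_{n=N}^k(q_n\mu)*w_n-(c_k\mu)*w_{k+1}\;,
\end{align*}
which converges weakly to $\rho-\mu$ as $k\to\infty$. So $V$ is a flux from $\mu$ to $\rho$. By telescoping, $V+V'$ is a flux from $\mu$ to $\mu*w_N$, and hence $V'$ is a flux from $\rho$ to $\mu*w_N$. Two applications of Lemma \ref{lem:static} give $\W(\mu,\mu*w_N)\leq4\A(\rho,\overline V)^{1/2}$. We conclude using \eqref{eq:Sigma} and \eqref{eq:action}.
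\end{proof}

\section{Finiteness and topology}\label{sec:main}

We now combine the two bounds. Throughout this section, Assumption \ref{ass:G} is in force and $\int\eta=\infty$. We write
\begin{align*}
\cP_U=\Big\{\mu\in\cP_2:\int U_\mu^2\dd\mu<\infty\Big\}\;.
\end{align*}

\begin{theorem}[Finiteness criterion]\label{thm:finite}
For all $\mu\in\cP_2$ we have
\begin{align*}
C^{-1}\int U_\mu^2\dd\mu-C\leq\W(\mu,u_1)^2\leq C\int\big(U_\mu(x)^2+|x|^2\big)\,\mu(\mathrm{d}x)\;.
\end{align*}
In particular, $\mu\in\cP_2$ is at finite distance from $u_1$ if and only if $\mu\in\cP_U$. If $\int|z|^4\eta(z)\dd z<\infty$, then $\{\mu\in\cP:\W(\mu,u_1)<\infty\}=\cP_U$.
\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{cor:lower} with $N=0$. For the upper bound, note that $U_\mu\geq1$ and
\begin{align*}
\W(\mu,u_1)\leq\W(\mu,\mu*w_1)+\W(\mu*w_1,\delta_0*w_1)+\W(w_1,u_1)\;,
\end{align*}
and apply Proposition \ref{prop:upper} and Lemma \ref{lem:smooth}.

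Suppose now that $\eta$ has a finite fourth moment. For $R\geq1$, the function $F(x)=R\wedge\sqrt{1+|x|^2}$ satisfies
\begin{align*}
|\nabla(F^2)(x,y)|\leq\big(2|x-y|+|x-y|^2\big)\min\{F(x),F(y)\}\;.
\end{align*}
As $\hat\nu\leq\nu^1+\nu^2$, Lemma \ref{lem:HJ} applies with a constant independent of $R$. Letting $R\to\infty$, we obtain for all $\mu,\nu\in\cP$,
\begin{align}\label{eq:moment}
\ip{1+|x|^2,\mu}^{1/2}\leq\ip{1+|x|^2,\nu}^{1/2}+C\,\W(\mu,\nu)\;.
\end{align}
Thus every measure at finite distance from $u_1$ belongs to $\cP_2$.
\end{proof}

The following result is an analogue of the description of $W_2$-convergence by weak convergence and uniform integrability of second moments.

\begin{theorem}[Convergence criterion]\label{thm:topology}
Let $\mu_k,\mu\in\cP_U$. If
\begin{align}\label{eq:UI}
W_2(\mu_k,\mu)\to0\qquad\text{and}\qquad\lim_{\tau\to0}\,\sup_k\int\big(U^\tau_{\mu_k}\big)^2\dd\mu_k=0\;,
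\end{align}
then $\W(\mu_k,\mu)\to0$. The converse holds if the measures are supported in a common compact set, or if $\int|z|^4\eta(z)\dd z<\infty$.
\end{theorem}

\begin{proof}
For each $\nu\in\cP_U$, dominated convergence gives $\|U^\tau_\nu\|_{L^2(\nu)}\to0$ as $\tau\to0$. Hence $\W(\mu,\mu*w_N)\to0$ as $N\to\infty$, by Proposition \ref{prop:upper}.

Assume \eqref{eq:UI}. The same proposition shows that $\sup_k\W(\mu_k,\mu_k*w_N)\to0$ as $N\to\infty$. For fixed $N$, we have $\W(\mu_k*w_N,\mu*w_N)\to0$ by Lemma \ref{lem:smooth}. The triangle inequality yields $\W(\mu_k,\mu)\to0$.

Conversely, let $\W(\mu_k,\mu)\to0$. Then $\mu_k\to\mu$ weakly. The second moments converge, by compactness of the support or by \eqref{eq:moment}, so $W_2(\mu_k,\mu)\to0$. Given $\eps>0$, choose $m$ such that the bounded density $\nu=\mu*w_m$ satisfies $\W(\mu,\nu)<\eps$. Then $\W(\mu_k,\nu)<\eps$ for all but finitely many $k$. For these $k$, Corollary \ref{cor:lower} gives
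\begin{align*}
\big\|U_{\mu_k}^{2^{-N}}\big\|_{L^2(\mu_k)}\leq C\eps+C_\nu2^{-N/2}\;.
\end{align*}
The remaining indices are covered by the first sentence of the proof. Letting $N\to\infty$ and then $\eps\to0$, we obtain \eqref{eq:UI}.
\end{proof}

We can now answer the question of Slep\v{c}ev and Warren for the means under consideration.

\begin{theorem}[Dichotomy for non-integrable kernels]\label{thm:dichotomy}
Set
\begin{align*}
J=\int_0^1\sqrt{G\big(\log^+(1/r(s))\big)}\dd s\;.
\end{align*}
\begin{enumerate}
\item[(i)] If $J<\infty$, then $\W$ is finite on $\cP_2$, and $W_2$-convergence implies $\W$-convergence. In particular, $\W$ metrises weak convergence of probability measures on any compact set.
\item[(ii)] If $J=\infty$, then every proper affine subspace of $\R^d$ is frozen. In particular, $\W(\delta_x,\nu)=\infty$ for all $\nu\neq\delta_x$.
\end{enumerate}
If $\theta(1,0)>0$, then $J<\infty$. For the logarithmic mean, $J<\infty$ is equivalent to \eqref{eq:test}.
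\end{theorem}

\begin{proof}
For every $\mu\in\cP$ we have $h_\mu(x,r)\leq C+d\log^+(1/r)$. By \eqref{eq:G},
\begin{align*}
U_\mu^\tau(x)\leq C\int_0^\tau\sqrt{G\big(\log^+(1/r(s))\big)}\dd s\;.
\end{align*}
So (i) follows from Theorems \ref{thm:finite} and \ref{thm:topology}.

Let $J=\infty$, and let $\sigma$ be a non-degenerate Gaussian measure on a proper affine subspace $Z$ (a Dirac mass if $Z$ is a point). For $x\in Z$ we have $h_\sigma(x,r)\geq\log^+(1/r)-C_x$. As $G$ is $1$-Lipschitz, $U_\sigma(x)=\infty$. By Corollary \ref{cor:lower}, $Z$ is frozen.

If $\theta(1,0)>0$, then $G$ is bounded. For the logarithmic mean, observe that $r>r(s)$ if and only if $s<K(r)^{-1/2}$. Fubini's theorem therefore gives
\begin{align*}
\int_0^1\sqrt{\log^+(1/r(s))}\dd s=\int_0^1\frac{1\wedge K(r)^{-1/2}}{2r\sqrt{\log(1/r)}}\dd r\;,
\end{align*}
which proves the last assertion.
\end{proof}

\begin{example}[Kernels of order zero]\label{ex:loglog}
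Let $\theta$ be the logarithmic mean and $p\in\R$. Let $\eta$ be a kernel with $\eta(r)=r^{-d}(\log\log\frac1r)^p$ for small $r$. Then $K(r)$ is comparable to $\log\frac1r\,(\log\log\frac1r)^p$ near $0$, and \eqref{eq:test} holds if and only if $p>2$.
\end{example}

\begin{remark}
The regime $J=\infty$ differs from all three regimes in \cite{SW23}. Atoms are frozen, but the singular measure of Example \ref{ex:singular} is at finite distance from $u_1$. Moreover, by Theorem \ref{thm:topology}, $\W$ metrises weak convergence on every set of uniformly bounded densities supported in a common compact set.
\end{remark}

\section{Integrable kernels and the entropy}\label{sec:integrable}

If $\eta$ is integrable, the radius $r(s)$ reaches zero at a positive value of $s$. This suggests that the condition on the potential becomes $\int\log^+M_0\mu\dd\mu<\infty$. In this section we show that the correct condition is indeed finiteness of the entropy.

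\begin{theorem}\label{thm:entropy}
Let $\theta$ be the logarithmic mean, let $\int\eta<\infty$, and let $\mu\in\cP_2$. Then $\W(\mu,u_1)<\infty$ if and only if $\mu$ has a density $f$ with $\int f\log^+f<\infty$.
\end{theorem}

\begin{proof}
Suppose that $\W(\mu,u_1)<\infty$. Choose $N$ with $\int\eta\leq4^N$ and $R$ with $K(R)\leq1$. For $0<r\leq R$, apply Theorem \ref{thm:key} with $\sigma=\mu$, $N'=N$, $r_n=R$ for $n<N$, and $r_n=r$ for $n\geq N$. Then $F^2=4^{-N}(2^N+1+h_\mu(\cdot,r))$. Lemmas \ref{lem:HJ} and \ref{lem:max}(ii) show that $\int h_\mu(\cdot,r)\dd\mu$ is bounded uniformly in $r$. Hence $\int\log^+M_0\mu\dd\mu<\infty$. By the differentiation theorem for measures, $M_0\mu$ is infinite almost everywhere with respect to the singular part of $\mu$, and it dominates the density of the absolutely continuous part. This proves necessity.

Conversely, let $\int f\log^+f<\infty$. Choose $r$ with $\eta(r)>0$, so that $u_r\leq C\eta$, and set $g=f*u_r$ and $\rho=\frac12(f+g)$. The function $V(y,y')=f(y)u_r(y'-y)$ is a flux from $f$ to $\rho$, and also from $\rho$ to $g$. Using \eqref{eq:theta-lower} with $L=\log^+f(y)+\log^+(1/g(y'))$, we find
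\begin{align*}
\A(\rho,V)\leq C\Big(1+\int f\log^+f+\int g\log^+(1/g)\Big)\;,
\end{align*}
which is finite by \eqref{eq:entropy}. Thus $\W(f,g)<\infty$ by Lemma \ref{lem:static}, and $\W(g,u_1)<\infty$ by Lemma \ref{lem:smooth}.
\end{proof}

\section{The geometric and harmonic means}\label{sec:fast}

For the geometric and harmonic means, $\theta(1,e^{-L})$ decays exponentially, so Assumption \ref{ass:G} fails. Jumps across many scales are then of little use, and the threshold is governed by $K_0$ instead of $K$. We put $K_*(r)=\sup_{s\geq r}K_0(s)\leq K(r)$.

\begin{theorem}\label{thm:fast}
Let $\eta$ be a kernel and $\theta$ an admissible mean.
\begin{enumerate}
\item[(i)] If $\int_0^1\frac{\dd r}{r\sqrt{K_0(r)}}<\infty$, then the conclusions of Theorem \ref{thm:dichotomy}(i) hold.
\item[(ii)] If $\int_0^1\frac{\dd r}{r\sqrt{K_*(r)}}=\infty$ and $\int_0^\infty L^2\theta(1,e^{-L})\dd L<\infty$, then every point is frozen.
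\end{enumerate}
If $r^d\eta(r)$ is monotone near $0$, the integrals involving $K_0$ and $K_*$ converge or diverge together.
\end{theorem}

\begin{proof}
(i) By Lemmas \ref{lem:static} and \ref{lem:poincare} and by \eqref{eq:subadd}, we have $\W(\mu*u_{r/2},\mu*u_r)^2\leq C/K_0(r)$ for all $\mu\in\cP$. Moreover, $K_0(s)\leq4K_0(r)$ for $r/2\leq s\leq r$. Summing over dyadic scales and using lower semicontinuity, we get
\begin{align*}
\W(\mu,\mu*u_r)\leq C\int_0^r\frac{\dd s}{s\sqrt{K_0(s)}}\;.
\end{align*}
The right-hand side tends to $0$ with $r$, so the assertion follows from Lemma \ref{lem:smooth}.

(ii) The assumption on the mean implies $\theta(1,0)=0$. The bounded Lipschitz functions
\begin{align*}
F_k(x)=\int_{1/k}^1\one_{\{r>|x|\}}\frac{\dd r}{r\sqrt{K_*(r)}}
\end{align*}
increase to a limit that is infinite exactly at the origin. By Lemma \ref{lem:frozen} and translation invariance, it suffices to bound $\|\nabla F_k\|_\nu$ uniformly in $k$ and $\nu\in\cP$. The measure $\hat\nu$ is symmetric and vanishes on $\{0\}\times\R^d$, so we only need to consider $0<|x|<|y|$. With $t=\log(|y|/|x|)$ we then have $(\nabla F_k)^2\leq t^2/K_*(|y|)$.

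If $|y|\leq2|x|$, then $t\leq|x-y|/|x|$ and $|x-y|\leq\min\{3|x|,2|y|\}$. In this region
\begin{align*}
(\nabla F_k)^2\leq\min\bigg\{\frac{|x-y|^2}{|x|^2K_0(3|x|)},\ \frac{4|x-y|^2}{|y|^2K_0(2|y|)}\bigg\}\;,
\end{align*}
so its integral against $\nu^1+\nu^2\geq\hat\nu$ is at most $9+16$.

If $|y|>2|x|$, then $\eta(x-y)\leq\eta(|y|/2)\leq C|y|^{-d}K_0(|y|)$, and hence $(\nabla F_k)^2\eta(x-y)\leq Ct^2|y|^{-d}$. We apply \eqref{eq:split} with $L=t/2$. Integrating in polar coordinates, over $y$ for the term with $\nu^1$ and over $x$ for the term with $\nu^2$, we bound the contribution of this region by
\begin{align*}
C\int_0^\infty t^2\theta(1,e^{-t/2})\dd t+C\int_0^\infty t^2e^{(1/2-d)t}\dd t<\infty\;.
\end{align*}

Finally, $K_0(r)=\int_{B_1}|z|^{2-d}(r|z|)^d\eta(r|z|)\dd z$ is monotone near $0$ whenever $r^d\eta(r)$ is. If it is non-increasing, then $K_*$ is comparable to $K_0$ near $0$. If it is non-decreasing, then both functions are bounded and both integrals diverge.
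\end{proof}

\begin{example}
Let $\theta$ be the geometric or the harmonic mean, and let $\eta(r)=r^{-d}(\log\frac1r)^p$ for small $r$. Then $\W$ metrises weak convergence on compact sets if $p>2$, and atoms are frozen if $p\leq2$. For the same kernels, Theorem \ref{thm:dichotomy} and the integrable case treated in \cite{SW23} show that the weak topology occurs exactly for $p>0$ with the logarithmic mean, and exactly for $p\geq-1$ with the arithmetic mean.
\end{example}

\end{document}
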